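\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Unique Determination of the Four Exchange Parameters\\
for CaV$_4$O$_9$ from High Temperature Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The high temperature expansion of the four-parameter Heisenberg model
for CaV$_4$O$_9$ is inverted exactly.
Four coefficients of the susceptibility leave at most 24 parameter sets,
and almost always more than one.
Five coefficients determine the parameters uniquely, by rational
formulas, outside an algebraic hypersurface.
If all couplings are antiferromagnetic and the corner-sharing plaquette
coupling is the largest, the magnetization to fourth order determines
them without exception.
Neither order can be lowered.
\end{abstract}

\noindent
keywords: CaV$_4$O$_9$, exchange parameters, magnetic susceptibility,
magnetization, high temperature expansion, inverse problem

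\section{Introduction}

The layered insulator CaV$_4$O$_9$ has a spin gap of about
110~K.~\cite{Taniguchi}
Its vanadium spins are described by the spin-1/2 Hamiltonian
\begin{equation}
H=\sum_{\langle i,j\rangle}J_{ij}\,({\bf S}_i\cdot{\bf S}_j-\tfrac14)
\label{H}
\end{equation}
on the 1/5-depleted square lattice.
The edge-sharing plaquette and dimer links carry $J_e$ and $J_e'$, and
the corner-sharing ones carry $J_c$ and $J_c'$.
We write $J=(a,b,c,d)=(J_e,J_e',J_c,J_c')$.
Any explanation of the gap rests on these four numbers.

Takano and Sano~\cite{TS} fitted three expansion coefficients of the
susceptibility $\chi$ and obtained $J\simeq(480,530,580,540)$~K.
They later noted that their equations had no exact solution, and
attributed this to nonmagnetic components of the sample.~\cite{TS2}
Neutron scattering~\cite{Kodama,Zheng} and electronic structure
calculations~\cite{Pickett,Korotin} showed that $J_c$ is the largest
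coupling.
Hellberg et al.~\cite{Hellberg} then fitted all four parameters to
$\chi(T)$ on a 20-spin cluster.
They found $J=(9.3,9.6,14.2,3.7)$~meV, with one very soft direction in
the fit.

None of these fits shows that the data single out one parameter set, and
this cannot be taken for granted.
Some Heisenberg systems have continuous families of couplings with
identical thermodynamics,~\cite{SL} and distant parameter sets can fit
one susceptibility equally well.~\cite{Misguich}
Long series for general couplings are
available,~\cite{Lohmann,Hehn,Pierre} and low order coefficients have
been inverted for clusters with two parameters.~\cite{SSL}
The general uniqueness theorems known to us need spatially resolved
correlations.~\cite{Murta,Paul}

In this paper we prove that uniform magnetic data determine all four
parameters of the infinite lattice, and we find the exact order of
expansion that is needed.
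The expansion is derived in section 2.
Section 3 shows that the required order is five for the susceptibility.
Section 4 shows that it is four for the magnetization when $J_c$ is the
largest coupling.
Consequences and limitations are discussed in section 5.

\section{High temperature expansion for a Heisenberg model with
equivalent sites}

Let $\beta=1/T$, let
$\phi=N^{-1}\ln{\rm Tr}\exp(-\beta H+2hS^z_{\rm tot})$, and put
$m=\partial\phi/\partial h$ and $U=(1-m^2)/4$.
We expand at fixed magnetization,~\cite{Plefka}
$\Gamma=\phi-hm=\sum_n\beta^n\Gamma_n(U)$.
The equation of state is then
\begin{equation}
h={\rm artanh}\,m+\frac m2\sum_{n\ge1}\beta^n\Gamma_n'(U).
\label{eos}
\end{equation}
Its linear term gives the inverse susceptibility, whose series is
simpler than that of $\chi$.~\cite{Johnston}
With the Curie constant $C_0$ we write
\begin{equation}
\frac{C_0}{T\chi}=1+\frac{y_1}{4T}+\frac{y_2}{8T^2}+\frac{y_3}{96T^3}
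+\frac{y_4}{768T^4}+\frac{y_5}{7680T^5}+\cdots .
\end{equation}

The coefficients involve the following sums, all taken per site.
\begin{itemize}
\item $p_n=\sum_jJ_{ij}^n$.
\item $t,\tau,\tau_1,\tau_2$ are sums over triangles with couplings
$x,y,z$. The summand is $xyz$ times $1$, $x+y+z$, $x^2+y^2+z^2$ and
$xy+yz+zx$, respectively.
\item $q,\pi,\theta$ are the sums of the product of couplings over
quadrilaterals, pentagons, and pairs of triangles with a common link
(five links in all).
\item $q_1$ is $q$ with each term multiplied by the sum of its four
couplings.
\end{itemize}

\paragraph{General form.}
By the linked cluster theorem, the $n$th coefficient of $\phi$ is a
universal combination of lattice sums of connected multigraphs with $n$
links.
By inclusion and exclusion we may let the vertices run without
restriction.
When all sites are equivalent, such a sum factorizes at every cut vertex.
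Hence $\Gamma_n$ is a universal polynomial in the sums for graphs without
cut vertices.

For $n\ge2$ we may set $p_1=0$ in this polynomial.
To see this, take many copies of the system, with $N$ sites in all, and
add a coupling $\lambda/N$ between all pairs of sites.
As $N\to\infty$, $p_1$ becomes $p_1+\lambda$.
The other sums do not change, since a bridgeless graph using $k\ge1$ added
links has a factor $N^{-k}$ and at most $k-1$ free summations.
Connected correlations are summable at each order, so
$\partial\Gamma/\partial\lambda=\beta U/2$ in the limit.
Thus only $\Gamma_1$ depends on $\lambda$, and we can choose
$\lambda=-p_1$.

It follows that $\Gamma_2$ is a multiple of $p_2$, that $\Gamma_3$ is
linear in $p_3,t$, and that $\Gamma_4$ is linear in $p_2^2,p_4,\tau,q$.
Likewise $y_5$ is linear in
$p_2p_3,p_2t,p_5,\tau_1,\tau_2,q_1,\pi,\theta$.
The universal weights can be read from simple systems.

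\paragraph{Fourth order in a field.}
Put $u=1/(4\cosh^2h)$ and $\psi=\phi-\ln(2\cosh h)$.
The dimer ($n=2$) and the triangle ($n=3$) with unit coupling have
$\psi=n^{-1}\ln(1+\epsilon u)$, where $\epsilon=(n-1)(e^{n\beta/2}-1)$.
The quantity $s=\epsilon u/(1+\epsilon u)$ satisfies
\[
4s=\epsilon(1-s)\left[1-m^2(1-2s/n)^{-2}\right],\qquad
\epsilon\,\partial\Gamma/\partial\epsilon=s/n .
\]
Iteration gives
\begin{equation}
\Gamma_1=\frac U2p_1,\quad \Gamma_2=\frac{U(2U+1)}8p_2,\quad
\Gamma_3=\frac{U^2(8U+1)}{24}p_3-\frac{U(8U^2+1)}8t .
\label{G3}
\end{equation}
With $384\Gamma_4/U=w_1p_2^2+w_2p_4+w_3\tau+w_4q$, it also gives
\begin{align*}
w_1+w_2&=240U^3-10U-2,\\
4w_1+2w_2+w_3&=-288U^3+96U^2-36U-6 .
\end{align*}

Next take a tetrahedron whose three pairs of opposite links carry $x,y,z$.
Here $t=xyz$, $\tau=p_1t$ and $q=(p_2^2-p_4)/8$.
With $\rho^2=(3p_2-p_1^2)/2$ and
$W=e^{-\beta x}+e^{-\beta y}+e^{-\beta z}$, its spectrum gives
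\[
e^{4\psi}=1+u(1-u)(e^{\beta p_1}W-3)+2u^2(e^{\beta p_1}\cosh\beta\rho-1).
\]
Write $\psi=\sum\beta^n\psi_n(u)$, so that $\psi_1=up_1/2$.
The Legendre transform is
\[
\Gamma_4=\psi_4-u(1-4u)\left(\psi_1'\psi_3'+\tfrac12\psi_2'^2\right)
+O(p_1^2)\quad\hbox{at }u=U .
\]
At $p_1=0$ we have $\psi_2=u(1+2u)p_2/8$ and
$\psi_4=u(1+2u-24u^2-24u^3)p_2^2/192$.
In the variables $p_1,p_2,t$, the terms containing $t$ are $-u(1-u)t/8$ in
$\psi_3$ and $u(1-u)(3u-1)p_1t/12$ in $\psi_4$.
The coefficients of $p_2^2$ and $p_1t$ therefore give
\begin{align*}
w_1+w_2/2+w_4/16&=144U^3-8U-1,\\
4w_2+w_3-w_4/2&=96U^2-16U-8 .
\end{align*}
The four equations have the unique solution
\begin{align}
384\,\Gamma_4/U={}&-(8U+1)p_2^2+(240U^3-2U-1)p_4\nonumber\\
&+96U^2(1-8U)\tau+8(48U^3+2U+1)q .
\label{G4}
\end{align}
Setting $U=1/4$ in eq.~(\ref{eos}), we obtain
\begin{equation}
y_1=p_1,\quad y_2=p_2,\quad y_3=4p_3-15t,\quad
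y_4=-5p_2^2+13p_4-30\tau+40q .
\label{y4}
\end{equation}

\paragraph{Fifth order at zero field.}
The tetrahedron has
$C_0/T\chi=\frac12+(\cosh\beta\rho+W)/(5e^{-\beta p_1}+W)$, which gives
$y_5=16p_5+25\tau_1$.
On it the polynomials $p_2p_3,p_5,\tau_1,\tau_2$ are linearly independent,
while $\pi$ and the three brackets below vanish.
Hence, for every system,
\[
y_5=16p_5+25\tau_1+k_1\left[q_1-\tfrac12(p_2p_3-p_5)\right]
+k_2[p_2t-\tau_1]+k_3\left[\theta-\tfrac12\tau_2\right]+k_4\pi .
\]
Table~\ref{tab} fixes $(k_1,k_2,k_3,k_4)=(90,180,90,-125)$.
Its first row comes from $T\chi/C_0=1-\frac23\tanh\frac{3\beta}4$, and its
second from
$C_0/T\chi=(3+8e^{5\beta/2}+5e^{4\beta})/(7+8e^{5\beta/2}+e^{4\beta})$.
The last two rows use the series of Baker et al.~\cite{Baker}
There the coefficients of $(-\beta/4)^n/n!$ in $T\chi/C_0$ are
6, 48, 528, 7920, 149856 for the simple cubic lattice and
12, 240, 6624, 234720, 10208832 for the fcc lattice.

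\begin{table}[ht]
\centering
\caption{Systems with unit couplings, for which $\tau_1=\tau_2=3t$ and
$q_1=4q$.}
\label{tab}
\begin{tabular}{lcccccr}\hline
 & $p_n$ & $t$ & $q$ & $\pi$ & $\theta$ & $y_5$\\ \hline
triangle & 2 & 1/3 & 0 & 0 & 0 & $-138$\\
five mutually coupled spins & 4 & 2 & 3 & 12/5 & 6 & 1084\\
simple cubic & 6 & 0 & 3 & 0 & 0 & $-174$\\
fcc & 12 & 8 & 33 & 168 & 36 & 852\\ \hline
\end{tabular}
\end{table}

\paragraph{The CaV$_4$O$_9$ lattice.}
The links $a,b,c$ form a planar tiling.
A cell of four sites contains one $a$-square, one $c$-square and four
$abc$-triangles, which are paired along the $b$ links.
The $d$ links are the diagonals of the $a$-squares.
Counting the figures gives $p_n=2a^n+b^n+2c^n+d^n$ and
\begin{align}
t&=a^2d+abc,\qquad \tau=a^2d(2a+d)+abc(a+b+c),\nonumber\\
4q&=(a^2+c^2)^2+2a^2d^2+8abcd,\label{counts}\\
\pi&=abc(a^2+c^2+d^2)+2a^2c^2d+b^2c^2d,\nonumber\\
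2\theta&=a^2bc^2+a^4d+2a^3d^2+4a^2bcd .\nonumber
\end{align}
The sums $\tau_1,\tau_2,q_1$ follow term by term from $t$ and $q$.
We arrive at
\begin{align}
y_5={}&-45p_2p_3+180p_2t+61p_5+90(a^2+c^2)(a^3+c^3)-125b^2c^2d\nonumber\\
&+a^2d\,(90ad-310a^2-250c^2-65d^2)\label{y5}\\
&+abc\,[55d^2-155b^2-280(a^2+c^2)-45b(a+c)+180d(2a+b+c)] .\nonumber
\end{align}

\section{Determination of exchange parameters from the susceptibility}

The $y_n$ are homogeneous polynomials in $J$ with integer coefficients.
We first solve the inverse problem at one point modulo 7.
We then lift the solution to complex parameters.

\paragraph{A solution modulo 7.}
We work over the algebraic closure of ${\mathbb F}_7$.
The equations $y_1=y_2=0$ define a smooth conic.
Their solutions are the multiples of
\[
J(r)=(r^2+3r+1,\ -r^2-3,\ r^2-3r+1,\ -3r^2-1),
\]
including the direction $r=\infty$.
We denote a polynomial in $r$ by its coefficients in descending order.
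Equations (\ref{y4})--(\ref{y5}) give
\begin{align*}
y_3&=-[1,3,5,4,6,1,1]=-(r-1)f,\qquad f=[1,4,2,6,5,6],\\
y_4&=[6,2,2,5,0,1,6,4,0],\\
y_5&=[6,0,5,1,2,2,4,6,2,0,3].
\end{align*}
Since $y_3$ has degree 6, it has no zero at $r=\infty$.
At $J_0=J(1)=(5,3,6,3)$ we have $f=3$ and
$(y_1,\dots,y_5)=(0,0,0,5,3)$.

At the other zeros of $y_3$ we calculate modulo $f$:
\begin{align*}
y_4&\equiv[1,2,2,2,2], & y_4^2&\equiv[1,3,6,6,0], &
y_4^4&\equiv[1,2,5,6,1],\\
y_5&\equiv[4,6,0,0,6], & y_5^2&\equiv[5,5,1,5,1], &
y_5^4&\equiv[1,2,2,6].
\end{align*}
Thus $y_4^5\equiv[2,1,1,4,3]$ and $y_4^5+y_5^4\equiv[2,2,3,6,2]$.
Euclid's algorithm for $f$ and $y_4$ continues with the monic remainders
$[1,0,2,3]$, $[1,5]$, $[1]$.
For $f$ and $y_4^5+y_5^4$ it continues with $[1,2,2,3]$, $[1,6,5]$, $[1]$.
Both pairs are coprime, and three facts follow.

(i) The only solution of $y_1=y_2=y_3=y_4=0$ is $J=0$.

(ii) The only solution of $(y_1,\dots,y_5)=(0,0,0,5,3)$ is $J_0$.
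Indeed, a solution is $\lambda J(r)$ with $y_3=0$.
The homogeneous polynomial $y_4^5+y_5^4$ equals $5^5+3^4=0$ there, so
$r=1$.
Then $\lambda^4=\lambda^5=1$, and $\lambda=1$.

(iii) The Jacobian matrix $M$ of $(y_1,\dots,y_4)$ is invertible at $J_0$.
As $r=1$ is a simple zero of $y_3$, the first three rows annihilate only
the multiples of $J_0$.
The last row gives $4y_4\ne0$ on $J_0$.

\paragraph{Lifting.}
Extend the 7-adic absolute value to the algebraic numbers, and use the
maximum norm for vectors.
If $y_1=\dots=y_4=0$ had a nonzero complex solution, it would have an
algebraic one of norm 1.
Its reduction would contradict (i).
Hence $y_1,\dots,y_4$ form a homogeneous system of parameters.
The ring ${\mathbb Q}[J]$ is then a free module of rank
$1\cdot2\cdot3\cdot4=24$ over ${\mathbb Q}[y_1,\dots,y_4]$.~\cite{Sturmfels}
So any values of $y_1,\dots,y_4$ are taken at exactly 24 complex points
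$J^{(k)}$, counted with multiplicity.

Following Kronecker's method of elimination,~\cite{Rouillier} we introduce
an auxiliary vector $\varepsilon$ and put
\begin{equation}
{\cal N}(Y,\varepsilon)=\prod_{k=1}^{24}
\left[Y-y_5(J^{(k)})-\varepsilon\cdot J^{(k)}\right],\qquad
\Delta=\frac{\partial{\cal N}}{\partial Y}(y_5,0).
\end{equation}
Here ${\cal N}$ is the characteristic polynomial of multiplication by
$y_5+\varepsilon\cdot J$ on the free module.
It is therefore a polynomial in $Y,\varepsilon,y_1,\dots,y_4$ with
rational coefficients.
In particular $\Delta$ is a polynomial in the five measurable
coefficients, and hence in $J$.
It is nonzero precisely when just one of the 24 factors vanishes at
$(Y,\varepsilon)=(y_5,0)$.
In that case
\begin{equation}
(J_e,J_e',J_c,J_c')=-\frac1\Delta\,
\frac{\partial{\cal N}}{\partial\varepsilon}(y_5,0).
\label{inv}
\end{equation}

We claim that $\Delta\ne0$ at every integer vector $J^*\equiv J_0$ modulo 7.
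Let $J$ have the same $y_1,\dots,y_5$ as $J^*$.
It is algebraic, being one of finitely many solutions.
If $|J|>1$, division by its largest component and reduction contradict (i).
So $|J|\le1$, and (ii) gives $|J-J^*|<1$.
By Taylor's formula and (iii),
\[
|J-J^*|=|M(J^*)(J-J^*)|\le|J-J^*|^2 ,
\]
which forces $J=J^*$.
This solution has multiplicity one by (iii), and the claim follows.
Thus $\Delta$ is not the zero polynomial in $J$.

\paragraph{Four coefficients are not enough.}
Let $J$ be real with $\Delta\ne0$.
It is a solution of multiplicity one, so $M(J)$ is invertible.
The real parameter sets with the same $y_1$ and $y_2$ form a
two-dimensional ellipsoid.
The map $(y_3,y_4)$ from this closed surface to the plane has degree zero,
but its local degree at $J$ is $\pm1$.
Hence a second real parameter set has the same $y_1,\dots,y_4$.

Suppose also that $y_1>0$ and $5y_2<y_1^2$.
Then the whole ellipsoid is antiferromagnetic.
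For if one of the six links at a site were not positive, the other five
would sum to at least $y_1$, giving $5y_2\ge y_1^2$.

We have proved our first main result.

\medskip\noindent
{\bf Theorem 1.} {\it
At most 24 parameter sets share any given $y_1,\dots,y_4$.
Outside the hypersurface $\Delta=0$, the coefficients $y_1,\dots,y_5$
determine $J$ uniquely among all complex parameter sets, by
eq.~(\ref{inv}).
For every real $J$ outside it, a different real parameter set has the same
$y_1,\dots,y_4$.
}

\section{Determination of exchange parameters from the magnetization}

We now consider the region
\[
{\cal R}=\{0<a,b,d\le c\},
\]
which contains the estimates of
refs.~\cite{TS,Kodama,Zheng,Korotin,Hellberg}.

\medskip\noindent
{\bf Theorem 2.} {\it
Two parameter sets in ${\cal R}$ whose equations of state (\ref{eos})
agree through order $\beta^4$ are equal.
This is false for order $\beta^3$.
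}
\medskip

The polynomials multiplying $p_3,t$ in eq.~(\ref{G3}) are linearly
independent, and so are those multiplying $p_4,\tau,q$ in eq.~(\ref{G4}).
Since $\Gamma_n(0)=0$, the data are equivalent to $p_1,\dots,p_4,t,\tau,q$.
Let $(a,b,c,d)$ and $(A,B,C,D)$ in ${\cal R}$ share these seven numbers.
A tilde marks quantities of the second set.
Let $x_1\le\dots\le x_6$ be the ordered list of $a,a,b,c,c,d$.

Suppose first that the two lists coincide, so that $c=C$.
If $a\ne A$, then $b=d=A$ and $B=D=a$, and $t=aA(a+c)$ differs from
$\tilde t=aA(A+c)$.
So $a=A$ and $\{b,d\}=\{B,D\}$, and $q=\tilde q$ gives $d=D$.
It remains to exclude different lists.

\paragraph{Interlacing.}
We use the sign argument familiar from Vandermonde maps.~\cite{Arnold}
The step function $w(z)=\#\{x_i\le z\}-\#\{\tilde x_i\le z\}$ is nonzero
and orthogonal to all polynomials of degree at most 3.
It therefore changes sign at least four times, and so does the sequence
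$\tilde x_i-x_i$.
The last two terms of this sequence are equal, so the first five alternate
strictly.
After exchanging the two sets if necessary,
\[
x_1<\tilde x_1\le\tilde x_2<x_2\le x_3<\tilde x_3\le\tilde x_4<x_4\le c<C .
\]
Hence $x_2=x_3=a$ and $\{b,d\}=\{x_1,x_4\}$.
Put $\gamma=C-c>0$ and $\delta=|A-a|>0$.

On $(x_1,\tilde x_1)$, $(\tilde x_2,a)$, $(a,\tilde x_3)$,
$(\tilde x_4,x_4)$ and $(c,C)$, the function $w$ equals $1,-1,1,-1,2$.
Elsewhere it vanishes.
The quadratic $(z-\tilde x_2)(z-a)$ has the sign of $w$ on the first three
intervals, and is positive and increasing for $z>a$.
Orthogonality then requires
\begin{equation}
x_4-\tilde x_4>2\gamma .
\label{len}
\end{equation}

Let $R(z)=\prod_i(z-x_i)$.
By Newton's identities $\tilde R-R$ has degree at most 1.
It is positive at $c$ and negative at $C$, so
\begin{equation}
\tilde R(z)-R(z)=K(\xi-z),\qquad K>0,\quad c<\xi<C .
\label{lin}
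\end{equation}
Put $\Pi=abcd$.
Evaluating eq.~(\ref{lin}) at $0$, and with its derivative at the double
roots $A$ and $a$, we get
\begin{gather}
AC\tilde\Pi-ac\Pi=K\xi,\label{at0}\\
K(\xi-A)=\delta^2(A-x_1)(x_4-A)(c-A)^2,\label{atA}\\
\sum_i\frac1{A-x_i}=\frac1{A-\xi},\qquad
\sum_i\frac1{a-\tilde x_i}=\frac1{a-\xi}.\label{logd}
\end{gather}

\paragraph{A bound from the triangle sums.}
Let $G=R/(z-c)$ and $E=a^2(b+d)+2abd$.
Then $g=G'(0)$ equals $a^2bd+cE$, and eq.~(\ref{counts}) gives the identity
\begin{equation}
\Pi=g-(p_1-c)t+\tau .
\label{Pi}
\end{equation}
Hence $\tilde\Pi-\Pi=\tilde g-g+\gamma t$.
By eq.~(\ref{lin}), $\tilde G(z)-G(z)=\gamma[G(z)-G(C)]/(z-C)-K$.
We differentiate this at $0$, and do the same with the two sets exchanged:
\[
\frac{\tilde g-g}\gamma=\frac{G(C)-\gamma a^2bd-cCE}{C^2}
=\frac{\tilde G(c)+\gamma A^2BD-cC\tilde E}{c^2}.
\]
Here $G(C)>0>\tilde G(c)$, $a^2bd\le CE$ and $A^2BD\le c\tilde E$.
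Thus $-E<(\tilde g-g)/\gamma<-\tilde E$.
Since $t-E=ab(c-a-2d)$ and $t=\tilde t$,
\begin{equation}
\gamma ab(c-a-2d)<\tilde\Pi-\Pi<\gamma AB(C-A-2D).
\label{sand}
\end{equation}

\paragraph{The case $A<a$.}
Now $a<B,D\le\tilde x_4$.
The first relation in (\ref{logd}) reads
\[
\frac1{A-x_1}=\frac2\delta+\frac1{x_4-A}+\frac2{c-A}-\frac1{\xi-A}
>\frac2\delta ,
\]
so eq.~(\ref{atA}) gives $K<\delta^3(c-A)^2/2$.
Equation (\ref{lin}) at $z=c$ and eq.~(\ref{len}) give
\[
K>\gamma(c-A)^2(c-B)(c-D)>4\gamma^3(c-A)^2 .
\]
Hence $\gamma<\delta/2$, and $ac-AC=\delta c-A\gamma>0$.
By eq.~(\ref{at0}),
\[
\tilde\Pi-\Pi>ABCD\,\frac{\delta c-A\gamma}{ac}>AB(\delta C-\gamma D)
>\gamma AB(C-D).
\]
This contradicts eq.~(\ref{sand}).

\paragraph{The case $A>a$.}
Now $x_1<B,D<a$, and $v=x_4-A>2\gamma$ by eq.~(\ref{len}).
The function $2/z-1/(z+\gamma)$ decreases for $z>0$, and $c-A\ge v$.
The first relation in (\ref{logd}) therefore gives
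$2/\delta<3/v-1/(v+\gamma)$, that is, $\delta>v-v\gamma/(2v+3\gamma)$.
It follows that
\begin{equation}
v<\delta+\gamma/2,\qquad \gamma<2\delta/3,\qquad v<4\delta/3 .
\label{v}
\end{equation}
With $\Sigma=a^2+A^2+c^2+C^2$, eqs.~(\ref{counts}) and (\ref{at0}) give
\begin{gather}
4(\tilde q-q)=[(A+a)\delta+(C+c)\gamma]\Sigma+2(A^2D^2-a^2d^2)
+8(\tilde\Pi-\Pi),\label{dq}\\
AC(\tilde\Pi-\Pi)=K\xi-\Pi(\delta c+A\gamma).\label{dPi}
\end{gather}
We show that eq.~(\ref{dq}) is positive for both orders of $b$ and $d$,
contrary to $q=\tilde q$.

\medskip
(I) Let $d<a<b$.
By eq.~(\ref{v}), $ab<a(7A-4a)/3\le49A^2/48$.
Equation (\ref{dPi}) then gives
\[
8(\Pi-\tilde\Pi)<8abd(\delta c/A+\gamma)<9Acd\,\delta+8ac^2\gamma .
\]
Since $D>d$, the other terms of eq.~(\ref{dq}) exceed
$(A+a)(\Sigma+2d^2)\delta+8ac^2\gamma$.
Positivity follows from
\[
(A+a)(\Sigma+2d^2)>(A+d)(A^2+3d^2+2c^2)\ge(A+d)(2A+3d)c\ge9Acd .
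\]

(II) Let $b<a<d$.
We need an upper bound on $b$ and a lower bound on $D$.

First, $cd>AC$ because $v>\gamma$.
Equation (\ref{dPi}) and the lower bound in (\ref{sand}) then give
$K\xi/(AC)>ab(\delta c-\gamma d)>abc\,\delta/3$.
Equation (\ref{atA}) gives
$K\xi/(AC)<\delta^2(c-A)^2\le\frac4{27}\delta(c-a)^3$.
Hence $b<a/3$ or $c\ge7a/4$.
In either case
\begin{equation}
8ab(a+c)+2a^2c\le4c(a^2+c^2)<(C+c)\Sigma .
\label{gam}
\end{equation}

Second, $AB<a^2$.
Otherwise eq.~(\ref{v}) would give
\[
\tilde t-t>A^2b+ab(C-d)-abc=b\,[\delta^2+a(\delta+\gamma-v)]>0 .
\]
Thus $1/(a-B)<1/\delta+1/a$.
As $C-a<2(\xi-a)$, the second relation in (\ref{logd}) gives
$1/(a-B)+1/(a-D)>2/\delta$.
Therefore
\begin{equation}
1/(a-D)>1/\delta-1/a .
\label{D}
\end{equation}

Now choose units with $\delta=1$, and put $d_0=\min(d,a+2)$.
By eq.~(\ref{v}), $d^2\le d_0^2+c\gamma$.
By eq.~(\ref{sand}), $\tilde\Pi-\Pi>-\gamma ab(a+c)$.
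We insert both in eq.~(\ref{dq}).
The terms proportional to $\gamma$ have a positive sum by eq.~(\ref{gam}),
and $\Sigma\ge a^2+A^2+2d_0^2$.
This leaves
\[
4(\tilde q-q)>(2a+1)(a^2+A^2)+2A^2D^2-2(a^2-2a-1)d_0^2 .
\]
If $a^2\le2a+1$, the right side is positive.
Otherwise $a>2$, and eq.~(\ref{D}) gives $AD>a(a+1)(a-2)/(a-1)>a^2-4$.
The right side is then at least
\[
(2a+1)(2a^2+2a+1)+2(a^2-4)^2-2(a^2-2a-1)(a+2)^2=28a+41>0 .
\]
This proves uniqueness.

\paragraph{Third order is not enough.}
Through order $\beta^3$ the data are $p_1,p_2,p_3,t$.
At $a=b$ their Jacobian determinant is, up to a fixed sign,
$12a(2d-c)(c-a)(d-a)(c-d)$.
It changes sign along $J=(3,3,c,2)$ at $c=4$, in the interior of ${\cal R}$.
An injective continuous map of a connected open set has constant local
degree, so this map is not injective.
Theorem 2 is proved.

\paragraph{Reconstruction.}
The identity (\ref{Pi}) reduces the inversion to one unknown.
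Let $e_1,\dots,e_4$ be the elementary symmetric functions of the $x_i$,
which follow from $p_1,\dots,p_4$.
Then $g=c^4-e_1c^3+e_2c^2-e_3c+e_4$, so $\Pi$ is a known polynomial in $c$.
The conditions $R(c)=R'(c)=0$ give
\[
a=(5c^5-4e_1c^4+3e_2c^3-2e_3c^2+e_4c)/\Pi .
\]
Next $d$ follows from $q$, and $b$ from $p_1$.
By Theorem 2, exactly one value of $c$ yields a point of ${\cal R}$ that
reproduces the data.

\section{Discussion}

Theorem 1 shows that the CaV$_4$O$_9$ model has no continuous family of
parameters with equal susceptibility, in contrast to the clusters of
ref.~\cite{SL}.
The soft direction found in ref.~\cite{Hellberg} is thus not an exact
degeneracy of the infinite lattice.
The $y_n$ are normalized by the Curie term, so the theorem needs neither
the $g$-value nor the volume fraction of the sample.
The relation ${\cal N}(y_5,0)=0$ is moreover a test of the model that
contains no adjustable parameter.

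As an example take $J=(9.29,9.62,14.20,3.67)$~meV, which rounds to the
values of ref.~\cite{Hellberg}.
In units of 0.01~meV it is congruent to $J_0$ modulo 7, so $\Delta\ne0$.
Five coefficients therefore determine this set and every set sufficiently
near it, and eq.~(\ref{inv}) is smooth there.
This set also has $y_2/y_1^2\simeq0.188<1/5$.
Hence a different, purely antiferromagnetic set has the same
susceptibility through fourth order.

The formulas also bear on the nearly equal values of ref.~\cite{TS}.
Three coefficients leave a whole curve of solutions through any real $J$
with $\Delta\ne0$.
In addition $y_2\ge y_1^2/6$, with equality only for equal couplings.
The first two coefficients of $T\chi/C_0$ therefore obey
$F_2\le\frac23F_1^2$, whereas the coefficients extracted in ref.~\cite{TS}
have the ratio 0.98.
At fixed $F_1$ their second order residual is smallest for equal
couplings, whatever the true couplings are.
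The near equality of those estimates is thus no evidence that the
inhomogeneity is weak.

The exceptional set in Theorem 1 cannot be empty.
For $J_c'=0$ the links form a Shastry--Sutherland lattice whose two kinds
of empty squares carry $J_e$ and $J_c$.~\cite{Takushima}
A mirror of that lattice exchanges the two kinds, so
$J_e\leftrightarrow J_c$ preserves all thermodynamic quantities.
We have not classified all such exceptions, nor extended Theorem 2 beyond
${\cal R}$.

Both theorems concern exact coefficients of the model (\ref{H}).
We have analyzed no new measurements and propose no new numerical values.
That would require accurate data for $y_5$, or for the nonlinear
magnetization at fourth order.

\end{document}
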